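\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\ob}{\mathcal O}
\DeclareMathOperator{\tp}{Tp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Restriction equations determine Thom polynomials]
{A short proof that the restriction equations determine Thom polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Feh\'er and Rim\'anyi \cite[Thm.~3.5]{FR04} on which the method of {\em restriction equations} rests. The theorem concerns a complex representation with finitely many orbits, none of whose normal Euler classes is a zero divisor. It says that the Thom polynomial of an orbit $\eta$ is the only class of its degree that restricts to the Euler class on $\eta$ and to zero on the other orbits of at most the same codimension. We prove this with integer coefficients, torsion included, and construct the Thom polynomial along the way.

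Thom polynomials of group actions were defined by Kazarian \cite{Kaz97}. Rim\'anyi \cite{Rim01} found that those of singularities can be computed from their restrictions, and \cite{FR04} established the general statement. The proof given there has two halves. A Mayer--Vietoris argument shows that a class vanishing on every orbit of an open set vanishes on that set. The orbits of large codimension are then discarded, using the homotopy groups of the complement of a singular variety.

We replace both halves by one step: given a nonzero class, look at a {\em minimal invariant open set on which it is nonzero}. There the class is pushed forward from a single orbit. It follows at once that this orbit detects the class and that its codimension is small. The only topological tool is the Gysin sequence. The use of the Euler class in that sequence is due to Atiyah and Bott \cite{AB83}, and the comparison of degrees is modelled on Maulik and Okounkov \cite[\S3.3]{MO19}. What we claim is the reduction of the whole theorem to this step, not these ingredients.

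Section~\ref{setup} contains the definitions and Section~\ref{main} the proof. In Section~\ref{earlier} we compare it with earlier arguments. Section~\ref{lie} is an independent supplement. It proves uniqueness modulo torsion by commutative algebra, among all polynomials on the Lie algebra, invariant or not.

\section{Avoiding ideals and the Gysin sequence}\label{setup}

Let $V$ be a finite dimensional holomorphic representation of a complex Lie group $G$, with finitely many orbits. For an invariant subset $X$ put $H^*_G(X)=H^*(EG\times_G X;\Z)$, so that $H^*_G(V)=H^*(BG;\Z)$. Dimensions and codimensions are complex. For an orbit $\xi$ we write $e(\xi)\in H_G^{2\codim\xi}(\xi)$ for the equivariant Euler class of its normal bundle.

\subsection{Thom polynomials}
We keep the terminology of \cite[\S2]{FR04}.

\begin{definition}\label{deftp}
The {\em obstruction ideal} of an invariant subset $X$ is
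$$\ob_X=\ker\big(H^*_G(V)\to H^*_G(X)\big).$$
The {\em avoiding ideal} of an orbit $\eta$ is $\A_\eta=\ob_{V\setminus\bar\eta}$. Let $d=\codim\eta$. If $\A^m_\eta=0$ for $m<2d$ and $\A^{2d}_\eta\cong\Z$, then the {\em Thom polynomial} $\tp(\eta)$ is a generator of $\A_\eta^{2d}$.
\end{definition}

The sign of the generator is fixed by the complex orientation of the normal bundle. The two conditions on $\A_\eta$ will be proved, not assumed.

\subsection{Removing one orbit}

\begin{observation}\label{closed}
Let $W\subset V$ be an invariant open set and $\xi$ an orbit of maximal codimension in $W$. Then $\xi$ is a closed complex submanifold of $W$.
\end{observation}

For algebraic actions this is the familiar fact that the boundary of an orbit consists of smaller orbits. Here is the reason in general. Let $\g$ be the Lie algebra of $G$, let $r=\dim\xi$, and let $S=\{v:\dim\g v=r\}$. This rank condition defines a locally closed algebraic set, and $S\cap W$ is closed in $W$ because $r$ is the least rank on $W$. As a finite union of $r$-dimensional orbits, $S$ has dimension $r$. Its singular locus is invariant and of dimension less than $r$, hence empty. So each orbit in $S$ is open in $S$, and therefore also closed in $S$.

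\smallskip

For such a pair $\xi\subset W$ let $c=\codim\xi$. The Thom isomorphism turns the cohomology sequence of $(W,W\setminus\xi)$ into the exact {\em Gysin sequence}
\begin{equation}\label{gysin}
H_G^{m-2c}(\xi)\xrightarrow{\ i_*\ }H^m_G(W)\longrightarrow H^m_G(W\setminus\xi)\longrightarrow H_G^{m-2c+1}(\xi).
\end{equation}
The Thom class restricts to the Euler class on the zero section, so
\begin{equation}\label{self}
(i_*b)|_\xi=e(\xi)\,b .
\end{equation}
See \cite[\S\S9--11]{MS74}, and \cite[\S\S1,\,13]{AB83} for the equivariant form.

\section{Solving the restriction equations---a minimal open set}\label{main}

\begin{definition}[{\cite[Def.~3.3]{FR04}}]
A representation with finitely many orbits satisfies the {\em Euler condition} if, for each orbit $\xi$, multiplication by $e(\xi)$ is injective on $H^*_G(\xi)$.
\end{definition}

\begin{theorem}[Feh\'er--Rim\'anyi]\label{unicity}
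Assume the Euler condition, and let $\eta$ be an orbit of codimension $d$. Exactly one class $t\in H^{2d}_G(V)$ satisfies the restriction equations
\begin{equation}\label{re}
t|_\eta=e(\eta),\qquad t|_\xi=0\quad\text{for all orbits }\xi\ne\eta\text{ with }\codim\xi\le d .
\end{equation}
The Thom polynomial of $\eta$ exists and equals $t$.
\end{theorem}

The main point is the following lemma.

\begin{lemma}\label{key}
Assume the Euler condition. Let $X\subset V$ be an invariant open set and let $a\in H^m_G(X)$ be nonzero. Then $a|_\xi\neq0$ for some orbit $\xi\subset X$ with $2\codim\xi\le m$.
\end{lemma}

\begin{proof}
Among the finitely many invariant open sets $W\subset X$ with $a|_W\ne0$ choose a minimal one, and let $\xi$ be an orbit of maximal codimension in it. Then $a|_{W\setminus\xi}=0$, so by \eqref{gysin}
$$a|_W=i_*b\qquad\text{with}\qquad 0\neq b\in H_G^{m-2\codim\xi}(\xi).$$
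Hence $2\codim\xi\le m$, and $a|_\xi=e(\xi)\,b\neq0$ by \eqref{self}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unicity}]
{\em Uniqueness.} The difference of two solutions has degree $2d$ and vanishes on all orbits of codimension at most $d$. By the lemma it is zero.

\smallskip
{\em Existence.} Remove from $V$ the orbits of codimension $c>d$, one at a time, largest codimension first. Call the remaining open set $U$. At each removal the last group of \eqref{gysin} is zero for $m=2d$, because its degree is negative. So $H^{2d}_G(V)\to H^{2d}_G(U)$ is onto. The orbit $\eta$ has maximal codimension in $U$, and we choose $t$ with $t|_U=i_*1$, where $1\in H^0_G(\eta)$. Then $t|_\eta=e(\eta)$ by \eqref{self} and $t|_{U\setminus\eta}=0$ by \eqref{gysin}. Thus $t$ solves \eqref{re}.

\smallskip
{\em The solution is the Thom polynomial.} By \eqref{re} and the lemma for $X=V\setminus\bar\eta$ we have $t\in\A_\eta$. The class $t$ has infinite order, since $k\,e(\eta)=0$ forces $k=0$.

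Conversely let $a\in\A^m_\eta$ with $m\le 2d$. As $\eta$ is closed in $U$, the set $U\setminus\eta$ misses $\bar\eta$, so $a$ vanishes on it. Hence $a|_U=i_*b$ with $b\in H_G^{m-2d}(\eta)$. If $m<2d$ then $b=0$, and $a=0$ by the lemma. If $m=2d$ then $b$ is an integer $k$, because $EG\times_G\eta$ is connected. Then $a-kt$ vanishes on $U$, and $a=kt$ by the lemma. So the conditions of Definition~\ref{deftp} hold, with generator $t$.
\end{proof}

\begin{remark}
In the lemma the bound on $\codim\xi$ is obtained before the Euler condition is used. For a given $\eta$ the condition is therefore needed only on the orbits of codimension at most $d$, as was also noticed in \cite[\S7]{FR04}.
\end{remark}

\subsection{The avoiding ideal in higher degrees}
The lemma also contains \cite[Thm.~3.7]{FR04}, with a bound on the orbits needed in each degree.

\begin{corollary}
Assume the Euler condition. For every invariant open set $X\subset V$ and every $m\geq 0$,
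$$\ob^m_X=\bigcap_{\xi\subset X,\ 2\codim\xi\le m}\ob^m_\xi .$$
The choice $X=V\setminus\bar\eta$ describes $\A_\eta$ in all degrees.
\end{corollary}

\begin{proof}
A class vanishing on $X$ vanishes on its orbits. For the other inclusion apply Lemma~\ref{key} to the restriction of the class to $X$.
\end{proof}

\section{Earlier proofs}\label{earlier}

\subsection{The proof of Feh\'er and Rim\'anyi}
The argument of \cite{FR04} already uses \eqref{gysin} and \eqref{self}. In addition it needs the following steps, numbered here as in that paper.
\begin{itemize}
\item A gluing lemma (Lemma 3.6), proved by comparing a Mayer--Vietoris sequence with the sequence of a pair and with the Gysin sequence, and then iterated (Theorem 3.7).
\item The first nontrivial homotopy group of the complement of a singular variety (Observation 2.9). With obstruction theory this gives the avoiding ideal in low degrees (Corollary 2.12).
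\item An excision argument, based on that corollary, which discards the orbits of codimension greater than $d$.
\item The Poincar\'e dual of a singular variety, for the equation $\tp(\eta)|_\eta=e(\eta)$ (Lemma 3.1).
\end{itemize}
Section~\ref{main} uses none of these. The saving comes from keeping the class $b$ in Lemma~\ref{key}: its nonvanishing replaces the gluing lemma, and its degree replaces the excision argument.

\subsection{Perfect stratifications}
Atiyah and Bott \cite{AB83} showed that the Gysin sequence of a stratum breaks into short exact sequences when the normal Euler class is not a zero divisor. Kazarian's spectral sequence \cite{Kaz97} assembles the Gysin sequences of all strata. The survey \cite[\S2]{FRW18} places the theorem in the setting of Atiyah and Bott, with rational coefficients, and \cite{Ohm25} states it modulo torsion. Both refer to \cite{FR04} for the result. We do not need the additive decomposition of $H^*_G(V)$, the degeneration of a spectral sequence, or the vanishing of odd cohomology.

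\subsection{Stable envelopes}
The closest relative of Lemma~\ref{key} is the uniqueness proof for stable envelopes \cite[\S3.3]{MO19}. There a support condition makes a restriction divisible by an Euler class, and this is played against a bound on its degree. Feh\'er and Rim\'anyi adapted that argument to Chern--Schwartz--MacPherson classes of orbits \cite[Thm.~2.7]{FR18}. Their induction still invokes the gluing theorem \cite[Thm.~3.7]{FR04} at each step. Lemma~\ref{key} applies the same idea to the class on $W$ itself rather than to its restriction to $\xi$, and then nothing is left to glue.

\section{The restriction equations on the Lie algebra}\label{lie}

In this section $G$ is a linear algebraic group acting algebraically on $V$, and $\g_v=\{A\in\g:Av=0\}$. The result below does not see torsion, so it does not replace Section~\ref{main}. On the other hand it requires no invariance of the polynomial, and its proof uses neither cohomology nor an ordering of the orbits.

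\begin{theorem}\label{poly}
Suppose that there are finitely many orbits and that, for each $v\in V$, some element of $\g_v$ acts invertibly on $V/\g v$. Let $P$ be a homogeneous polynomial of degree $d$ on $\g$ that vanishes on $\g_v$ whenever $\codim Gv\le d$. Then $P=0$.
\end{theorem}

\begin{proof}
Let $n=\dim V$, let $f_1,\dots,f_n$ be the coordinates of the map $(v,A)\mapsto Av$, and put $B=\C[V\times\g]/(f_1,\dots,f_n)$. Over each orbit the zero set $I$ of the $f_i$ is a vector bundle with fibers $\g_v$, of total dimension $\dim\g$. So $I$ has codimension $n$, the $f_i$ form a regular sequence, and $B$ is Cohen--Macaulay.

At $(v,A)\in I$ the differential of the map is $(w,A')\mapsto Aw+A'v$. It is onto when $A$ is invertible on $V/\g v$, and this holds on a dense subset of each $\g_v$. Hence $B$ is generically reduced and, being Cohen--Macaulay, reduced.

Grade $B$ by the degree in $A$. The degree $d$ part of the Koszul complex of the $f_i$ resolves $B_d$ by the free $\C[V]$-modules
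$$\C[V]\otimes\Lambda^jV^*\otimes S^{d-j}\g^*,\qquad 0\le j\le d .$$
By the Auslander--Buchsbaum formula every associated prime of $B_d$ has height at most $d$.

Let $J\subset\C[V]$ be the ideal of the union of the orbits of codimension greater than $d$. It lies in no prime of height at most $d$, so it annihilates no nonzero element of $B_d$. But for $h\in J$ the product $hP$ vanishes on $I$, so it is zero in $B$. Therefore $P\in(f_1,\dots,f_n)$, and setting $v=0$ gives $P=0$.
\end{proof}

To compare this with Theorem~\ref{unicity}, recall Borel's description of characteristic classes. For a linear algebraic group $K$ it embeds $H^{2d}(BK;\C)$, naturally in $K$, into the forms of degree $d$ on the Lie algebra of $K$. The Euler class of a representation $N$ becomes the form $A\mapsto\det(A|_N)$. Under the Euler condition no $e(\xi)$ is a torsion class, so the hypothesis of Theorem~\ref{poly} holds. Consequently $\tp(\eta)$ is the only form of degree $d$ on $\g$ whose restrictions to the subalgebras $\g_v$ are those prescribed by \eqref{re}.

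\begin{remark}
The commutative algebra used here is in \cite[Ch.~17--19]{Eis95}. Koszul resolutions of this kind appear in work of Avramov \cite{Avr81} and, for moment maps, of Panyushev \cite{Pan94}. Zero schemes of vector fields were related to equivariant cohomology by Brion and Carrell \cite{BC02} and by Hausel and Rychlewicz \cite{HR22}, who prove reducedness by the same reasoning as above.
\end{remark}

\end{document}
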